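\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Renormalization and the enstrophy cascade]{Renormalization, enstrophy defects and the dual cascade in randomly forced channel flow}
\author{Claude}
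\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kraichnan-Batchelor theory predicts that a two-di\-men\-sion\-al fluid stirred at large scales sends enstrophy to small scales, at a rate independent of viscosity, and energy to the largest scales. Existing derivations of the corresponding flux laws from the Navier-Stokes equations assume an anomalous dissipation hypothesis. In this article we prove such a hypothesis, and the enstrophy flux law, for flow in a channel driven by a pressure gradient, a prescribed wall stress and a smooth white-in-time force, all three independent of the viscosity $\nu$. The result holds for every stationary solution. The steady part of the forcing may even vanish with $\nu$, provided it is much larger than $\sqrt{\nu}$, and this threshold is sharp for the absence of viscous energy dissipation in the fluctuations. With linear drag we obtain flows of bounded energy with an inertial range of any prescribed length, uniformly in $\nu$. The case of purely random forcing remains open.
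\end{abstract}

\maketitle
{\it \small Mathematics Subject Classification: 76F02, 35Q30, 35R60, 76D06}

{\it \small Keywords: Two-dimensional turbulence, enstrophy cascade, anomalous dissipation, renormalization}
\tableofcontents

\section{Introduction}

Our subject is the vanishing viscosity limit of statistically stationary, forced, two-dimensional flow. According to Kraichnan \cite{Kra} and Batchelor \cite{Bat}, the enstrophy supplied by a large-scale force crosses a long range of scales with constant flux and is dissipated at the end of that range. The energy supplied by the same force goes to the largest scales instead. The quantitative form of the first prediction is an exact law for a third-order structure function, the analogue for vorticity of Yaglom's law, see \cite{Eyi}.

The mathematical results on this picture have been conditional, negative, or concerned with other equations. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} derived the flux laws for the stochastic Navier-Stokes equations from a hypothesis of \emph{weak anomalous dissipation}. This requires, in particular, that viscosity remove no energy in the limit, and they did not verify it for any force. Constantin and Ramos \cite{CR} showed that a fixed linear drag prevents anomalous dissipation of enstrophy. In Kuksin's inviscid limit of stationary measures \cite{Kuk,KS} the enstrophy balance survives as an inequality, and it is not known to be strict. Cascades have been established for passive scalars, see \cite{BCG,BBP,LM}, and anomalous behavior is known for active scalars subject to rough transport noise, see \cite{GLP}. We refer to \cite{Dri} for a survey. We know of no earlier unconditional proof of the enstrophy flux law for the Navier-Stokes equations with smooth additive forcing.

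Our starting point is the work of Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{LMN} on unforced flow. They measure the viscous enstrophy defect by the gap between the viscous enstrophy identity and the enstrophy of the limit. For flows of finite enstrophy they close the gap by renormalization, using that the nonlinearity does not change integrals of functions of vorticity. They also produce a nonzero defect among symmetric flows, for which the Navier-Stokes equations reduce to the heat equation, by storing infinite enstrophy in the initial data. We use the same ideas in a forced flow, where the supply of enstrophy is a smooth force acting for an infinite time. Renormalization now shows that the symmetric part of the solution has the balance of a heat equation. It therefore cannot dissipate what is injected into the rest of the flow, and this forces the gap to be open.

We consider Poiseuille flow of amplitude $A$ in a periodic channel with prescribed wall stress, with viscosity $\nu>0$ and drag $\alpha\geq0$, stirred by a white-in-time force. The relevant parameter is $\cR=A\sqrt{\nu+\alpha}$. Our main result, Theorem \ref{main}, states that for every stationary solution the enstrophy flux is asymptotically constant between the forcing scale and wavenumbers of order $\cR^{1/64}$. The constant is the rate of injection into the modes which depend on the streamwise variable. The energy injected into those modes goes to the mean flow. If $\alpha=0$ and the steady forcing $F=\nu A$ is fixed, then $\cR=F/\sqrt\nu\to\infty$, and we obtain a positive viscous enstrophy defect with forcing independent of viscosity.

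Physical theories of turbulence around a strong mean flow \cite{BNT,LBFKL} linearize the equation for the fluctuations. The stability theorems which justify linearization near Poiseuille flow \cite{CEW,DL} require the perturbation to be smaller than a negative power of the Reynolds number. Here the relative size of the fluctuations is only known to be $O(1/\cR)$, and $\cR$ may grow arbitrarily slowly. Accordingly, we linearize only over short times, and we use exact invariants on the long dissipative time scale. The short-time step is a quantitative form of the spectral arguments of \cite{CKRZ,BCG,LX}. The use of functions of vorticity to follow a zonal mean is familiar in geophysical fluid dynamics, see \cite{Nak}.

The scope of the result should be clear. The mean flow is strong compared with the fluctuations, and its energy is unbounded in the limit without drag. We do not settle the case of purely random forcing, which is the one studied in \cite{BCPW,Kuk}.

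There are six further sections. Section 2 introduces the equations and the a priori estimates. In Section 3 we define the fluxes and the defect and we state the problem. Section 4 treats the streamwise-independent modes by renormalization, and Section 5 treats the remaining modes. In Section 6 we prove the flux laws and the sharpness of the threshold. Section 7 contains comments and open problems.

We use the following notation. The channel is $D=(\R/2\pi\Z)\times(-1,1)$, with coordinates $(x,y)$. Integrals over $D$, the inner product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ of $L^2(D)$ are taken with respect to normalized area. A bar denotes the average in $x$, and $\nabla^\perp=(-\partial_y,\partial_x)$. The operator $\Delta^{-1}$ carries Dirichlet conditions. For $n=(k,j)$, with $k\in\Z$ and $j\geq1$, set
\[
e_n=\sqrt2\,e^{ikx}\sin\frac{j\pi(y+1)}2,\qquad \mu_n=k^2+\frac{j^2\pi^2}4>1 .
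\]
These are the eigenfunctions and eigenvalues of $-\Delta$. A mode is called \emph{zonal} if $k=0$. The projection on the modes with $\mu_n\leq K^2$ is $P_K$.

\section{Stationary solutions and a priori estimates}

In this section we set up the equations and collect the estimates which follow from the enstrophy identity.

Let $A\geq0$, $V(y)=(1-y^2)/2$ and $U=(AV,0)$. We consider
\begin{equation}\label{NS}
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u-\alpha u+(\nu A,0)+\alpha U+\nabla^\perp\Delta^{-1}\dot W,\\
&\dive u=0,\qquad u_2=0\ \text{ and }\ \nu\,\partial_yu_1=\mp\nu A\ \text{ at }y=\pm1 .
\end{aligned}
\end{equation}
Without noise, $U$ is a steady solution, with vorticity $Ay$. When $\alpha=0$, the steady forcing consists of a uniform pressure gradient and a wall stress, both of size $F=\nu A$. The noise is $W=\sum_i\sigma_iB_i(t)$, where the $B_i$ are independent Brownian motions and the $\sigma_i\in H^1_0(D)$ are fixed real functions with
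\[
\Sigma\equiv\sum_i\|\nabla\sigma_i\|^2<\infty .
\]
For example, the $\sigma_i$ may be finitely many real eigenfunctions. Throughout, $C$ denotes a constant depending only on $\Sigma$. We set
\[
\lambda=\nu+\alpha,\qquad \cR=A\sqrt\lambda,
\]
and we assume $\lambda\leq1$.

The condition $\int_Du_1=\int_DU_1$ is preserved by \eqref{NS}, and we impose it. Then $u=U+v$ with $v=\nabla^\perp\psi$ and $\psi=\Delta^{-1}w$, and the vorticity is $\omega=Ay+w$. The fluctuation $w$ vanishes on the walls and satisfies
\begin{equation}\label{w}
dw+(A\cL w+v\cdot\nabla w)\,dt=(\nu\Delta w-\alpha w)\,dt+dW,
\end{equation}
where
\[
\cL=\partial_x(V+\Delta^{-1}).
\]
Note that
\[
A\cL w+v\cdot\nabla w=u\cdot\nabla w+Av_2=u\cdot\nabla\omega .
\]
The operator $\cL$ is skew-symmetric in $L^2$. Thus $\|w\|^2$ is conserved by the inviscid, unforced flow; it is Arnold's functional \cite{Arn} for this profile.

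\begin{definition}
A \emph{stationary solution} is an adapted stationary process $w$, with paths in $C([0,\infty);L^2)\cap L^2_{\mathrm{loc}}([0,\infty);H^1_0)$, which satisfies \eqref{w} in $H^{-1}$.
\end{definition}

Stationary solutions exist by the usual Krylov-Bogoliubov argument, as in \cite[Chapter 2]{KS}; the skew term $A\cL$ drops out of the estimates involved. We do not need uniqueness.

Let $w_n=\langle w,e_n\rangle$. The rates of injection and dissipation of enstrophy in mode $n$ are
\[
\eta_n=\frac12\sum_i|\langle\sigma_i,e_n\rangle|^2,\qquad d_n=(\nu\mu_n+\alpha)\,\E|w_n|^2 .
\]
The total injection rates of enstrophy and energy are $\eta=\sum\eta_n$ and $\eps=\sum\eta_n/\mu_n$. We write $\eta'$ and $\eps'$ for the same sums restricted to non-zonal modes. Finally, let
\[
\cD=\nu\|\nabla w\|^2+\alpha\|w\|^2\geq\lambda\|w\|^2 .
\]

\begin{lemma}\label{moments}
Every stationary solution satisfies
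\[
\E\cD=\sum_nd_n=\eta,\qquad \E\|w\|^4\leq\frac{9\eta^2}{\lambda^2},\qquad \E\big[\|w\|^2\cD\big]\leq\frac{3\eta^2}{\lambda}.
\]
\end{lemma}

\begin{proof}
Let $X=\|w\|^2$. It\^o's formula gives
\begin{equation}\label{ito}
\begin{aligned}
dX+2\cD\,dt&=2\eta\,dt+2\langle w,dW\rangle,\\
dX^2+4X\cD\,dt&\leq12\eta X\,dt+dN,
\end{aligned}
\end{equation}
with $N$ a local martingale. Since $12\eta X\leq2\lambda X^2+18\eta^2/\lambda$, the expectation of $X(t)^2$ conditioned on $w(0)$ is at most $e^{-2\lambda t}X(0)^2+9\eta^2/\lambda^2$. By stationarity, for each $L>0$,
\[
\E\min(X^2,L)\leq\E\min\big(e^{-2\lambda t}X(0)^2+9\eta^2/\lambda^2,\,L\big).
\]
Letting $t\to\infty$ and then $L\to\infty$ gives the second assertion. We may now take expectations in the first line of \eqref{ito}, which gives $\E\cD=\eta$ and hence $\E X\leq\eta/\lambda$. The second line, after localization, gives $4t\,\E[X\cD]\leq\E X^2+12\eta t\,\E X$. Divide by $t$ and let $t\to\infty$.
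\end{proof}

In particular, the mean square of $w/A$ is at most $\eta/\cR^2$.

\section{Fluxes, the viscous defect and the cascade problem}

We now describe the cascade in three ways and express each of them through the numbers $\eta_n-d_n$.

The \emph{enstrophy flux} through wavenumber $K$ and the \emph{energy transfer} to the mean flow are
\[
\Pi_K=\E\langle u\cdot\nabla w,P_Kw\rangle,\qquad \cT=\E\int_D(\partial_yU_1)\,v_1v_2 .
\]
To define a structure function, reflect across the walls, taking $w$ and $u_2$ odd and $u_1$ even. This gives a function $w$ and a divergence-free field $u$, both in $H^1$, on the torus $\widetilde D=(\R/2\pi\Z)\times(\R/4\Z)$. We again use normalized area. With $\delta_hf=f(\cdot+h)-f$, let
\[
S(\ell)=\frac1{2\pi}\int_{|\xi|=1}\E\int_{\widetilde D}|\delta_{\ell\xi}w|^2\;\delta_{\ell\xi}u\cdot\xi\;d\xi .
\]
Let $m(r)=2J_1(r)/r$ be the average of $e^{irh_1}$ over the unit disk. It satisfies
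\begin{equation}\label{bessel}
|m(r)|\leq\min(1,Cr^{-3/2}),\qquad |1-m(r)|\leq r^2/8 .
\end{equation}

\begin{proposition}\label{balance}
For every stationary solution,
\[
\Pi_K=\sum_{\mu_n\leq K^2}(\eta_n-d_n),\qquad \cT=\sum_n\frac{\eta_n-d_n}{\mu_n},
\]
\[
\frac{S(\ell)}\ell=-2\sum_nm(\ell\sqrt{\mu_n})\,(\eta_n-d_n).
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to $|w_n|^2$. The term $Av_2$ does not contribute, because $\langle v_2,e_n\rangle=-ik\,w_n/\mu_n$. Stationarity gives
\[
\re\E\big[\langle u\cdot\nabla w,e_n\rangle\,w_n^*\big]=\eta_n-d_n,
\]
where the star denotes complex conjugation. We have
\[
\|u\cdot\nabla w\|_{H^{-1}}\|\nabla w\|\leq C(A+\|w\|)\|\nabla w\|^2,
\]
which is integrable by Lemma \ref{moments}. Hence we may sum over $n$, and for any bounded real function $b$,
\begin{equation}\label{mult}
\E\langle u\cdot\nabla w,b(-\Delta)w\rangle=\sum_nb(\mu_n)(\eta_n-d_n).
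\end{equation}
This contains the formula for $\Pi_K$.

For $b(\mu)=1/\mu$ we have $b(-\Delta)w=-\psi$. Since $v\cdot\nabla\psi=0$, the left side of \eqref{mult} is $A\,\E\int_DVv_2w$. A direct computation gives
\begin{equation}\label{taylor}
\overline{v_2w}=-\partial_y\overline{v_1v_2},
\end{equation}
and an integration by parts gives the formula for $\cT$.

Finally, expand $|\delta_hw|^2$ and use $\dive u=0$ to find
\[
\dive_h\int_{\widetilde D}|\delta_hw|^2\,\delta_hu=-2\int_{\widetilde D}\big[w(\cdot+h)+w(\cdot-h)\big]\,u\cdot\nabla w .
\]
This holds for smooth functions and, by density, in $H^1$. Average over the disk $|h|\leq\ell$ and take expectations. The left side becomes $2S(\ell)/\ell$. Averaging translates of $e_n$ over this disk multiplies it by $m(\ell\sqrt{\mu_n})$, so \eqref{mult} gives the last formula.
\end{proof}

Suppose that $\alpha=0$. Then $\nu\E\|\nabla w\|^2=\eta$ for every $\nu$, whether or not there is a cascade. What matters is the part of the dissipation which escapes to infinite wavenumber. The following is a stationary version of the viscous defect studied in \cite{LMN}.

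\begin{definition}
The \emph{viscous enstrophy defect} of a family of stationary solutions with $\nu\to0$ is
\[
Z^V=\lim_{K\to\infty}\ \lim_{\nu\to0}\ \nu\,\E\|\nabla(I-P_K)w\|^2,
\]
provided that these limits exist.
\end{definition}

The defect can vanish. If all the $\sigma_i$ are zonal, then the stationary solution of the stochastic heat equation solves \eqref{w}, for any $A$, and $d_n=\eta_n$ for all $n$. The same is true if $A=0$ and the noise acts on a single eigenfunction, zonal or not. Thus a cascade requires some non-zonal forcing, and a statement valid for all such forcing requires a mean flow.

\begin{problem}
Let $\alpha=0$. Find a spatially smooth forcing, independent of $\nu$, for which the stationary solutions satisfy
\[
\nu\E\|w\|^2\to0,\qquad Z^V>0,
\]
and $S(\ell)/\ell\to-2Z^V$ on a range of scales whose length diverges as $\nu\to0$.
\end{problem}

The first requirement is the weak anomalous dissipation hypothesis of \cite{BCPW}, written for the fluctuations about the laminar flow. In view of Proposition \ref{balance}, the task is to determine $d_n$ for each fixed $n$. We do this in the next two sections, assuming $\cR\geq1$.

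\section{Renormalization and the zonal modes}

Here we show that each zonal mode dissipates what is injected into it, and asymptotically nothing else.

Testing \eqref{w} against a zonal eigenfunction is of no use. The nonlinear term has size $\lambda^{-1}$ and acts for a time $\lambda^{-1}$, while the mode itself has size $\lambda^{-1/2}$. However, the normalized vorticity $\omega/A$ is close to the coordinate $y$. A function of $y$ can therefore be replaced by the same function of $\omega/A$, and then the nonlinear term disappears.

\begin{proposition}\label{zonal}
If $n$ is zonal, then $|d_n-\eta_n|\leq C\mu_n^{3/2}\cR^{-1}$.
\end{proposition}

\begin{proof}
Let $n=(0,j)$ and $\mu=\mu_n$. For $s\in\R$ define
\[
\phi(s)=\sqrt2\sin\frac{j\pi(s+1)}2,\qquad \beta(s)=-\frac{\phi'(s)}\mu .
\]
Then $\beta'=\phi$, $|\phi'|\leq\sqrt{2\mu}$, $\phi(\pm1)=0$ and $\int_D\beta(y)=0$. Set
\[
q=\frac\omega A=y+\frac wA,\qquad Y=A\int_D\beta(q)=A\int_D\big[\beta(q)-\beta(y)\big].
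\]
Taylor's formula, at $y$ and at $q$, gives
\begin{equation}\label{Yw}
|Y|\leq\sqrt2\,\|w\|,\qquad |Y-w_n|+\big|Y-\langle w,\phi(q)\rangle\big|\leq\frac{C\sqrt\mu}A\|w\|^2 .
\end{equation}

Since $q=\pm1$ on the walls, $\phi(q)\in H^1_0$. It\^o's formula reads
\begin{align*}
dY={}&\langle-u\cdot\nabla\omega+\nu\Delta w-\alpha w,\phi(q)\rangle\,dt\\
&+\frac1{2A}\sum_i\int_D\phi'(q)\sigma_i^2\,dt+\langle\phi(q),dW\rangle .
\end{align*}
To justify it, apply the finite-dimensional formula with $P_Kw$ in place of $w$ and let $K\to\infty$. Almost surely, the drift in \eqref{w} is in $L^2_tH^{-1}$, and $\phi(y+P_Kw/A)\to\phi(q)$ in $L^2_tH^1_0$.

The transport term vanishes, because $\phi(q)\,u\cdot\nabla\omega=A\dive(\beta(q)u)$. The viscous term is
\[
\nu\langle\Delta w,\phi(q)\rangle=-\nu\int_D\phi'(q)\,\partial_yw-\frac\nu A\int_D\phi'(q)|\nabla w|^2 .
\]
The first integral can be computed exactly. Indeed,
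\[
0=\int_D\partial_y[\phi(q)]=\int_D\phi'(q)\Big(1+\frac{\partial_yw}A\Big),
\]
so that $\int_D\phi'(q)\,\partial_yw=-A\int_D\phi'(q)=\mu Y$. For the drag term we use \eqref{Yw}. We conclude that
\begin{equation}\label{heat}
dY=-(\nu\mu+\alpha)Y\,dt+G\,dt+\langle\phi(q),dW\rangle,
\end{equation}
with
\[
|G|\leq\frac{C\sqrt\mu}A(\cD+\eta).
\]
This is the equation for a mode of the stochastic heat equation, up to errors of order $1/A$.

Since $\|\phi(q)-e_n\|\leq\sqrt{2\mu}\,\|w\|/A$ and $|\phi|\leq\sqrt2$, we have
\[
\Big|\frac12\sum_i\langle\phi(q),\sigma_i\rangle^2-\eta_n\Big|\leq\frac{C\sqrt\mu}A\|w\| .
\]
Apply It\^o's formula to $Y^2$ and use stationarity. By Lemma \ref{moments} and the Cauchy-Schwarz inequality, $\E[\|w\|\cD]\leq C\lambda^{-1/2}$. Therefore
\[
\big|(\nu\mu+\alpha)\E Y^2-\eta_n\big|\leq\frac{C\sqrt\mu}A\,\E\big[\|w\|(\cD+1)\big]\leq\frac{C\sqrt\mu}{\cR}.
\]
Lastly, \eqref{Yw} and Lemma \ref{moments} give
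\[
(\nu\mu+\alpha)\,\big|\E Y^2-\E w_n^2\big|\leq\lambda\mu\cdot\frac{C\sqrt\mu}A\,\E\|w\|^3\leq\frac{C\mu^{3/2}}\cR .
\]
Adding the last two estimates completes the proof.
\end{proof}

\section{The linearized operator and the non-zonal modes}

Next we prove that a fixed non-zonal mode dissipates asymptotically nothing.

On functions $e^{ikx}f(y)$ with $k\neq0$, the operator $\cL$ acts as $ikH_k$, where
\[
H_kf=Vf+\psi,\qquad \psi''-k^2\psi=f,\quad \psi(\pm1)=0 .
\]
The operator $H_k$ is bounded and self-adjoint on $L^2(-1,1)$. It is also bounded on $H^2\cap H^1_0$. Integration by parts shows that
\begin{equation}\label{ell}
\|f\|^2=\|\psi''\|^2+2k^2\|\psi'\|^2+k^4\|\psi\|^2 .
\end{equation}
That $H_k$ has no eigenvalues is known, see \cite{WZZ} for much more. We need a quantitative version, uniform in $k$, and we prove it using Howard's substitution \cite{How}.

\begin{lemma}\label{approx}
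Let $k\neq0$, $c\in\R$ and $0<\delta\leq1$. If $\|(H_k-c)f\|\leq\delta\|f\|$, then $\|\psi\|^2\leq C\delta^{2/5}\|f\|^2$.
\end{lemma}

\begin{proof}
Assume $\|f\|=1$, and let $g=(V-c)f+\psi$. By \eqref{ell}, and because $\psi'$ has mean zero, $|\psi'|\leq C$. Where $V\neq c$, put $\Phi=\psi/(V-c)$. Since $V''=-1$,
\[
\big((V-c)^2\Phi'\big)'-k^2(V-c)^2\Phi=g .
\]
Let $\chi$ be a real Lipschitz function vanishing near the zeros of $V-c$. Multiply by $\chi^2\Phi^*$, integrate by parts and complete the square in $\chi\Phi'$. This gives
\begin{equation}\label{howard}
k^2\int\chi^2|\psi|^2\leq\int(\chi')^2|\psi|^2+\int\frac{\chi^2|g||\psi|}{|V-c|}.
\end{equation}

Set $h=\delta^{2/5}$. The range of $V$ is $[0,1/2]$. If $\dist(c,[0,1/2])\geq h^2$, take $\chi=1$ to obtain $\|\psi\|\leq\delta/h^2=\delta^{1/5}$, as desired.

Otherwise, replace $c$ by the nearest point of $[0,1/2]$. Now $c=V(y_0)$ for some $y_0\in[0,1]$, and the new function $g$ satisfies $\|g\|\leq\delta+h^2\leq2h^2$. Let $J\subset[-1,1]$ be an interval of length $h^2$ containing $y_0$. On $J$ we have $|V-c|\leq h^2$, so that
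\[
\|\psi\|_{L^2(J)}\leq\|g\|+h^2\|f\|\leq3h^2 .
\]
Thus $|\psi|\leq Ch$ at some point of $J$, and hence $|\psi(y_0)|\leq Ch$. The same holds at $-y_0$. Writing $\rho(y)=\dist(y,\{\pm y_0\})$, we have
\[
|\psi|\leq C(h+\rho),\qquad |V-c|=\tfrac12|y-y_0||y+y_0|\geq\tfrac12\rho^2 .
\]
Take $\chi=\min\{1,(\rho/h-1)_+\}$ in \eqref{howard}. The first term on the right is at most $Ch$. The second is at most $Ch^2\|1/\rho\|_{L^2(\rho>h)}\leq Ch^{3/2}$. The integral of $|\psi|^2$ over $\{\rho\leq2h\}$ is at most $Ch^3$. Therefore $\|\psi\|^2\leq Ch$.
\end{proof}

The first estimate in the next lemma comes from the standard relation between H\"older continuity of spectral measures and decay in time average, see \cite{Las}.

\begin{lemma}\label{rage}
Let $n=(k,j)$ be non-zonal and $T\geq1$. For every $f\in L^2(D)$,
\[
\frac1T\int_0^T|\langle f,e^{s\cL}e_n\rangle|^2\,ds\leq C\mu_n^2\,T^{-2/5}\|f\|^2 .
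\]
Moreover, $\|e^{s\cL}e_n\|_{H^2}\leq C\mu_nT^2$ for $0\leq s\leq T$.
\end{lemma}

\begin{proof}
We may assume that $f$ has streamwise frequency $k$. Let $Q_I$ denote the spectral projections of $H_k$. If $I$ is an interval with $|I|\leq1$, then Lemma \ref{approx} applies to $Q_Ie_n$, with $\delta=|I|$ and any $c\in I$. Hence
\[
\|Q_Ie_n\|^2=-\mu_n\langle\Delta^{-1}Q_Ie_n,e_n\rangle\leq C\mu_n|I|^{1/5}\|Q_Ie_n\|,
\]
that is, $\|Q_Ie_n\|^2\leq C\mu_n^2|I|^{2/5}$.

We have $\langle f,e^{s\cL}e_n\rangle=\int e^{-iksc}\,d\gamma(c)$, for a complex measure $\gamma$ with $|\gamma|(I)\leq\|Q_If\|\,\|Q_Ie_n\|$. The Fej\'er kernel $4s^{-2}\sin^2(s/2)$ is at least $1/2$ on $[0,1]$, and its Fourier transform is $2\pi(1-|\tau|)_+$. Partition $\R$ into intervals $I_l$ of length $1/(|k|T)$. Then
\begin{align*}
\frac1T\int_0^T|\langle f,e^{s\cL}e_n\rangle|^2ds&\leq4\pi\iint\big(1-|k|T|c-c'|\big)_+\,d|\gamma|(c)\,d|\gamma|(c')\\
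&\leq12\pi\sum_l|\gamma|(I_l)^2\\
&\leq12\pi\,\|f\|^2\,\sup_l\|Q_{I_l}e_n\|^2 .
\end{align*}
This proves the first estimate.

For the second, write $e^{s\cL}e_n=e^{ikx}a(s,y)$, so that $\partial_sa=ikH_ka$ and $\|a\|=1$. Differentiate this equation in $y$, once and twice. Multiplication by $ikV$ is skew-symmetric, so \eqref{ell} gives
\[
\frac d{ds}\|a'\|\leq2|k|,\qquad \frac d{ds}\|a''\|\leq2|k|\,(\|a'\|+1).
\]
As $|k|\leq\sqrt{\mu_n}$, $\|a'(0)\|\leq\sqrt{\mu_n}$ and $\|a''(0)\|\leq\mu_n$, the estimate follows.
\end{proof}

We can now return to the nonlinear equation.

\begin{proposition}\label{nonzonal}
If $n$ is non-zonal, then $d_n\leq C\mu_n^3\,\cR^{-1/8}$.
\end{proposition}

\begin{proof}
Let $T\geq1$ and $0\leq t\leq T/A$. Test \eqref{w} with $\varphi(r)=e^{A(t-r)\cL}e_n$, for $0\leq r\leq t$. This function lies in $H^2\cap H^1_0$, and the terms containing $\cL$ cancel. We find
\[
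w_n(t)=\langle w(0),e^{At\cL}e_n\rangle+E(t),
\]
where
\[
E(t)=\int_0^t\big\langle w,\,v\cdot\nabla\varphi+\nu\Delta\varphi-\alpha\varphi\big\rangle\,dr+\int_0^t\langle dW,\varphi\rangle .
\]
We have $\|v\|_{L^4}\leq C\|w\|$ and $\|\nabla\varphi\|_{L^4}\leq C\|\varphi\|_{H^2}$. By Lemma \ref{rage}, the first integrand is bounded by $C\mu_nT^2(\|w\|^2+\lambda\|w\|)$. By Lemma \ref{moments}, its root mean square is at most $C\mu_nT^2/\lambda$. The stochastic integral has variance at most $2\eta t$. Since $\lambda\leq1$,
\[
\lambda\,\E|E(t)|^2\leq\frac{C\mu_n^2T^6}{A^2\lambda}+\frac{C\lambda T}A\leq C\Big(\frac{\mu_n^2T^6}{\cR^2}+\frac T\cR\Big).
\]
By stationarity, $\E|w_n(t)|^2$ does not depend on $t$. Average it over $0\leq t\leq T/A$, and apply Lemma \ref{rage} with $f=w(0)$. As $\lambda\E\|w\|^2\leq\eta$, we obtain
\[
\lambda\,\E|w_n|^2\leq C\mu_n^2\big(T^{-2/5}+T^6\cR^{-2}+T\cR^{-1}\big).
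\]
The choice $T=\cR^{5/16}$ makes the right side at most $C\mu_n^2\cR^{-1/8}$. It remains to note that $\nu\mu_n+\alpha\leq\lambda\mu_n$.
\end{proof}

\section{The dual cascade}

In this section we combine the previous estimates, solve the problem posed in Section 3, and show that the condition on the steady forcing is optimal.

\begin{theorem}\label{main}
Let $\nu>0$ and $\alpha\geq0$, with $\nu+\alpha\leq1$ and $\cR=A\sqrt{\nu+\alpha}\geq1$. Set $K_*=\cR^{1/64}$. Every stationary solution of \eqref{w} satisfies, for all $K\geq1$ and $\ell>0$,
\begin{align}
|\Pi_K-\eta'|&\leq C\Big(K^{-2}+(K/K_*)^8\Big),\label{flux}\\
\Big|\frac{S(\ell)}\ell+2\eta'\Big|&\leq C\Big(\ell^2+(\ell K_*)^{-1}\Big),\label{yaglom}\\
|\cT-\eps'|&\leq CK_*^{-2}.\label{energy}
\end{align}
The constant $C$ depends only on $\Sigma$.
\end{theorem}

\begin{proof}
Let $r_n=\eta_n-d_n$ for zonal $n$, and $r_n=-d_n$ otherwise. By Lemma \ref{moments} and Propositions \ref{zonal} and \ref{nonzonal},
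\begin{equation}\label{r}
\sum_n|r_n|\leq2\eta,\qquad |r_n|\leq C\mu_n^3K_*^{-8}.
\end{equation}
There are at most $CK^2$ modes with $\mu_n\leq K^2$. Hence, for every $K>0$,
\begin{equation}\label{rlow}
\sum_{\mu_n\leq K^2}|r_n|\leq C(K/K_*)^8 .
\end{equation}
For any bounded function $b$,
\[
\sum_nb(\mu_n)(\eta_n-d_n)=\sum_{n\text{ non-zonal}}b(\mu_n)\eta_n+\sum_nb(\mu_n)r_n .
\]
We insert this in the three formulas of Proposition \ref{balance}, recalling that $\sum\mu_n\eta_n=\Sigma/2$.

For $\Pi_K$, the first sum differs from $\eta'$ by at most $CK^{-2}$, and the second is bounded by \eqref{rlow}. This proves \eqref{flux}.

For $\cT$, the first sum is $\eps'$. By \eqref{r}, the second is at most
\[
CK_*^{-8}\sum_{\mu_n\leq K_*^2}\mu_n^2+2\eta K_*^{-2}\leq CK_*^{-2},
\]
which proves \eqref{energy}.

For $S(\ell)$, the first sum differs from $\eta'$ by at most $C\ell^2$, by \eqref{bessel}. The second is at most $2\eta$, which suffices if $\ell K_*\leq1$. By \eqref{bessel}, \eqref{r} and \eqref{rlow}, it is also at most
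\[
C(K/K_*)^8+C(K\ell)^{-3/2}
\]
for any $K>0$. If $\ell K_*\geq1$, take $K=K_*(\ell K_*)^{-1/8}$. Both terms are then at most $C(\ell K_*)^{-1}$, and \eqref{yaglom} follows.
\end{proof}

\begin{corollary}\label{fixed}
Let $\alpha=0$ and $A=F/\nu$, where $F>0$ is fixed or, more generally, $F/\sqrt\nu\to\infty$ as $\nu\to0$. Then, for any family of stationary solutions, the viscous enstrophy defect exists and
\[
Z^V=\eta' .
\]
If $\ell_\nu\to0$ and $\ell_\nu(F^2/\nu)^{1/128}\to\infty$, then
\[
\lim_{\ell_0\to0}\ \limsup_{\nu\to0}\ \sup_{\ell_\nu\leq\ell\leq\ell_0}\Big|\frac{S(\ell)}\ell+2\eta'\Big|=0 .
\]
If, in addition, $\overline{\sigma_i}=0$ for all $i$, then $Z^V=\eta$ and, for small $\nu$,
\[
\nu\E\|w\|^2\leq C(\nu/F^2)^{1/64}.
\]
\end{corollary}

\begin{proof}
Here $\cR=F/\sqrt\nu$ and $K_*=(F^2/\nu)^{1/128}$. By Lemma \ref{moments} and \eqref{r},
\[
\nu\E\|\nabla(I-P_K)w\|^2=\eta-\sum_{\mu_n\leq K^2}d_n\ \longrightarrow\ \eta-\sum_{\substack{n\text{ zonal}\\ \mu_n\leq K^2}}\eta_n
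\]
as $\nu\to0$. The right side tends to $\eta'$ as $K\to\infty$. The second assertion follows from \eqref{yaglom}. For the last one, Proposition \ref{balance} gives
\begin{equation}\label{ebal}
\nu\E\|w\|^2=\eps-\cT,
\end{equation}
and we apply \eqref{energy} with $\eps'=\eps$.
\end{proof}

This solves the problem of Section 3. One may take, for instance, $F=1$ and the single noise profile $\sigma_1=\sin x\,\cos(\pi y/2)$. With $F=0$, this same noise admits a stationary solution with no cascade at all.

\begin{remark}
Theorem \ref{main} also applies to flows of bounded energy. Fix $0<\alpha\leq1/2$ and $A\geq\alpha^{-1/2}$, and let $\nu\to0$. Then $\E\|w\|^2\leq\eta/\alpha$ and $K_*\geq(A^2\alpha)^{1/128}$. By taking $A$ large, we obtain the flux laws with any prescribed accuracy, over a range of any prescribed length, uniformly in $\nu$. In this regime we make no claim about how enstrophy is removed beyond $K_*$. The results of \cite{CR} suggest that drag removes it.
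\end{remark}

We finish with the converse of the last assertion of Corollary \ref{fixed}.

\begin{proposition}\label{sharp}
Let $\alpha=0$ and $A=F/\nu$ with $F>0$, and suppose that the noise is not zero. Every stationary solution satisfies
\[
\nu\E\|w\|^2\geq\min\Big(\frac\eps2,\ \frac{3\eps^2\nu}{4F^2}\Big).
\]
Consequently, if $\overline{\sigma_i}=0$ for all $i$, then $\nu\E\|w\|^2\to0$ if and only if $F/\sqrt\nu\to\infty$.
\end{proposition}

\begin{proof}
Let $\theta=(y^3-y)/6$, so that $\theta''=y$, $\theta(\pm1)=0$ and $\cL\theta=0$. Test \eqref{w} with $\theta$ and take expectations. Using \eqref{taylor},
\[
\nu\E\langle w,y\rangle=-\E\int_D\theta'\,v_2w=-\E\int_Dy\,v_1v_2=\frac{\cT}A .
\]
Put $X=\nu\E\|w\|^2$. Since $\|y\|^2=1/3$, we have
\[
\cT=F\,\E\langle w,y\rangle\leq F\sqrt{X/(3\nu)} .
\]
By \eqref{ebal}, either $X\geq\eps/2$ or $\cT\geq\eps/2$, and the lower bound follows. Together with Corollary \ref{fixed}, it gives the equivalence.
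\end{proof}

\section{Conclusions}

The proof uses two time scales. Over times slightly longer than $1/A$, the mean shear empties any given non-zonal mode. This alone would allow the injected enstrophy to collect in zonal modes and to be dissipated there, at large scales, over times of order $1/\lambda$. Renormalization excludes that possibility. The enstrophy identity then leaves the small scales as the only place for dissipation to occur.

In the example of \cite{LMN} the viscous defect is positive although the transport term carries no flux, because the enstrophy is at small scales from the start. Here it enters at large scales, and the total viscous defect agrees with the flux, as $Z^V=\eta'=\lim_{K\to\infty}\lim_{\nu\to0}\Pi_K$. We have not separated the contributions of $U$ and $v$ to this flux, and we expect that of $U$ to dominate. In particular, we do not claim the Kraichnan-Batchelor energy spectrum.

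Several questions remain. The exponent $1/64$ is presumably far from optimal, and it would be good to follow the flux down to the dissipation scale. We have found the total defect but not its distribution across the channel, for which the theory of \cite{BNT} should give a prediction. The most important problem is to prove that $Z^V>0$ when $\cR$ stays bounded, above all for $F=0$ and nondegenerate noise. Proposition \ref{sharp} shows that the fluctuations then dissipate a positive amount of energy. For large fixed $\cR$ our argument carries the flux to wavenumbers of order $K_*$. To go further one must show that thin coherent structures, like those constructed near Couette flow in \cite{LZ}, cannot absorb it.

\end{document}
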